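\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}

\title{Strictly positive entire solutions of a parabolic-elliptic chemotaxis model on $\R^N$:
a short proof of existence, uniqueness, and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorems of Salako and Shen on the system
\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,& x\in\R^N.
\end{cases}
\]
A strictly positive entire solution exists whenever $0\le\chi\mu<\inf b$, and it can be chosen
periodic or stationary if the coefficients are. It is unique and attracts all strictly positive
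solutions exponentially if $\chi$ is small. The condition $2\chi\mu<\inf b$ suffices for this when
$a$ and $b$ do not depend on $x$, or when $a/b$ is constant.
By comparing $u^2$ and $\sqrt u$ with solutions of the heat equation, we place the nonlocal growth
rate between two local logistic rates. All the existence statements then follow from one fixed
point argument, and uniqueness and stability follow from one application of the maximum principle.
The $O(\chi)$ estimates for the distance to the Fisher-KPP dynamics are recovered as well.
\end{abstract}

\section{Introduction and Statement of the Main Results}

Many cells and micro-organisms move towards higher concentrations of a substance that they
themselves secrete. The mathematical study of this form of chemotaxis goes back to Keller and Segel
\cite{KS}. If the substance diffuses quickly and the population grows logistically in a large,
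varying habitat, one is led to
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a(x,t)-b(x,t)u),& x\in\R^N,\\
0=\Delta v-\lambda v+\mu u,& x\in\R^N.
\end{cases}
\end{equation}
Here $u$ is the density of the population, $v$ is the concentration of the signal, $\chi\ge0$ is the
sensitivity, and $\lambda,\mu>0$ are the rates at which the signal decays and is produced. For
$\chi=0$ the first equation is the Fisher-KPP equation.

For constant $a$ and $b$, the equilibrium $u=a/b$ attracts strictly positive solutions if
$b>2\chi\mu$; see \cite{TW} for bounded domains and \cite{SS0} for $\R^N$. For variable
coefficients its role is taken by solutions that exist for all $t\in\R$ and stay away from zero.
These were studied by Issa and Shen \cite{IS} on bounded domains. On $\R^N$, their existence,
uniqueness and stability were established by Salako and Shen \cite{SS2}, building on \cite{SS1}.
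Our purpose is to prove the results of \cite{SS2} in full by a simpler argument.

\subsection{Notations and standing assumptions}

We write $w_{\inf}$ and $w_{\sup}$ for the infimum and supremum of a function $w(x,t)$, and
$w_{\inf}(t)$, $w_{\sup}(t)$ when these are taken over $x$ only. We put $w(t)=w(\cdot,t)$ and denote
by $\|\cdot\|$ the supremum norm on $\R^N$, with the Euclidean length for vectors. Convolutions act
on $x$. The space of bounded, uniformly continuous functions is $C^b_{\rm unif}(\R^N)$.
Throughout we assume:

\medskip
\noindent{\bf (H)} {\it $a$ and $b$ are bounded and uniformly H\"older continuous on $\R^N\times\R$,
and $a_{\inf},b_{\inf}>0$.}

\smallskip
\noindent{\bf (H1)} $0\le\chi\mu<b_{\inf}$.
\medskip

\noindent We abbreviate
\[
k=\chi\mu,\qquad \beta=b_{\inf}-k,\qquad \beta'=b_{\sup}-k,\qquad M=\frac{a_{\sup}}{\beta}.
\]
A \emph{solution} of \eqref{P} is a nonnegative classical solution that is bounded on
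$\R^N\times J$ for each compact interval $J$ on which it is defined. Since $u$ determines $v$, we
also call $u$ a solution. It is \emph{entire} if it is defined for all $t\in\R$. A function is
\emph{strictly positive} if its infimum is positive.

\subsection{Results established in earlier work}

For $t_0\in\R$ and $0\le u_0\in C^b_{\rm unif}(\R^N)$, system \eqref{P} has exactly one solution on
$[t_0,\infty)$ with $\|u(t)-u_0\|\to0$ as $t\downarrow t_0$ \cite[Theorem 1.1]{SS1}. We denote it by
$(u_\chi(t;t_0,u_0),v_\chi(t;t_0,u_0))$. This well-posedness is needed to state the results on the
Cauchy problem. It is all that we take from \cite{SS1,SS2} without proof, and our construction of
entire solutions does not use it.

The existence proof in \cite{SS2} rests on the persistence theory of \cite{SS1}, which involves
localization and principal eigenvalues on large cubes. Entire solutions are obtained as pullback
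limits, and periodic ones as fixed points of the period map. Steady states are obtained by letting
the period tend to zero, with a further argument on periodic-parabolic eigenvalues. Stability is
proved by a gradient estimate in fractional power spaces, an infinite sequence of eventual
comparisons, and then a Gronwall argument near the limit. We know of no other proof of these
theorems. The later work \cite{Issa}, on the fully parabolic system in a bounded domain, also
proceeds by iterated comparison.

\subsection{Main results}

The three theorems below contain Theorems 1.4, 1.5 and 1.6 of \cite{SS2}, respectively (in the
numbering of the arXiv version).

\begin{tm}[Existence]\label{T1}
System \eqref{P} has a strictly positive entire solution. Moreover:
\begin{description}
\item[(i)] Every strictly positive entire solution $u^+$ satisfies
$a_{\inf}/b_{\sup}\le u^+_{\sup}\le M$.
\item[(ii)] If $b_{\inf}>(1+a_{\sup}/a_{\inf})\chi\mu$, every such solution satisfies
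\begin{equation}\label{rect}
\frac{\beta a_{\inf}-ka_{\sup}}{\beta\beta'-k^2}\le u^+\le
\frac{\beta' a_{\sup}-ka_{\inf}}{\beta\beta'-k^2}.
\end{equation}
\item[(iii)] The solution can be chosen invariant under all translations of $\R^N\times\R$ that
preserve both $a$ and $b$. In particular, it can be chosen $T$-periodic in $t$, independent of $t$,
or independent of $x$, whenever $a$ and $b$ are.
\end{description}
\end{tm}

\begin{tm}[Uniqueness and stability]\label{T2}
There is $\chi_0>0$ such that the following holds for $0\le\chi<\chi_0$. System \eqref{P} has
exactly one strictly positive entire solution $(u^+_\chi,v^+_\chi)$. There is $\alpha_\chi>0$ such
that, for each strictly positive $u_0\in C^b_{\rm unif}(\R^N)$, some constant $C$ satisfies
\begin{equation}\label{decay}
\begin{split}
\|u_\chi(t_0+t;t_0,u_0)-u^+_\chi(t_0+t)\|&\le Ce^{-\alpha_\chi t},\\
\|v_\chi(t_0+t;t_0,u_0)-v^+_\chi(t_0+t)\|&\le \frac\mu\lambda Ce^{-\alpha_\chi t}
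\end{split}
\end{equation}
for all $t\ge0$ and $t_0\in\R$.

If $a$ and $b$ do not depend on $x$, or if $a/b$ is constant, one may take
$\chi_0=b_{\inf}/(2\mu)$. In these cases $u^+_\chi$ does not depend on $x$ and equals $u_0^+$, the
strictly positive entire solution of the Fisher-KPP equation.
\end{tm}

\begin{rk}
We prove uniqueness and \eqref{decay} whenever some strictly positive entire solution $p$ satisfies
\begin{equation}\label{theta}
\theta(p):=\frac k\beta\,\sup_{t\in\R}\,\frac{p_{\sup}(t)}{p_{\inf}(t)}
\Big(1+\frac{\|\nabla\ln p(t)\|}{\sqrt\lambda}\Big)<1 .
\end{equation}
The inequality that defines $\chi_0$ in \cite[Remark 4.1]{SS2} implies \eqref{theta}, so the whole
range of $\chi$ obtained there is covered.
\end{rk}

\begin{tm}[Distance to the Fisher-KPP dynamics]\label{T3}
Let $p=u_0^+$. Every strictly positive entire solution $u^+$ of \eqref{P} satisfies
\begin{equation}\label{pert1}
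\sup_{t\in\R}\|u^+(t)-p(t)\|\le
\frac{\chi\mu\,a_{\sup}\,p_{\sup}}{(b_{\inf}-\chi\mu)\,b_{\inf}\,p_{\inf}}
\Big(1+\sup_{t\in\R}\frac{\|\nabla\ln p(t)\|}{\sqrt\lambda}\Big).
\end{equation}
If $0<\chi_1<b_{\inf}/\mu$ and $u_0\in C^b_{\rm unif}(\R^N)$ is strictly positive, then
\begin{equation}\label{pert2}
\sup_{0<\chi\le\chi_1}\ \sup_{t_0\in\R,\ t\ge t_0}\ \frac1\chi\,
\|u_\chi(t;t_0,u_0)-u_{\chi=0}(t;t_0,u_0)\|<\infty .
\end{equation}
\end{tm}

\begin{rk}
\begin{description}
\item[(i)] Our main tool, Lemma \ref{L1}, says that $v$ is small wherever $u$ is small. It is a weak
form of the same-time Harnack inequalities of Alfaro, Berestycki and Raoul \cite{ABR}, Bouin,
Henderson and Ryzhik \cite{BHR}, and Hamel and Henderson \cite{HH}. The idea of using such an
inequality to compare a nonlocal equation with a local one comes from those works; see
\cite{HSZ,Vo} for further uses in chemotaxis. We prove the form we need directly, by the classical
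device of absorbing a drift into powers of the solution.
\item[(ii)] Freezing the signal and applying Schauder's theorem is standard for this system; see for
instance \cite{SSX}. The derivation of the bounds in Theorem \ref{T1}(i),(ii) and the use of the
quotient $u/u^+$ follow \cite{SS2}. The weighted supremum in Lemma \ref{L3} is the usual argument
for inequalities of Halanay type \cite{Ha}.
\item[(iii)] The simplification comes from three steps. Lemma \ref{L1} replaces the persistence
theory and the eigenvalue problems. A truncation, which the same lemma shows to be inactive, replaces
the three constructions of solutions. Lemma \ref{L3} replaces both the iteration and the Gronwall
argument. Along the way, Lemma \ref{L2} gives uniform persistence under {\bf (H1)} alone, which was
left open in \cite{SS1}.
\end{description}
\end{rk}

Section 2 contains the linear tools and the a priori bounds. Theorem \ref{T1} is proved in Section 3,
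and Theorems \ref{T2} and \ref{T3} in Section 4.

\section{Preliminary lemmas}

For a vector field $q(x,t)$, put $L_q=\partial_t-\Delta+q\cdot\nabla$. We use three textbook facts
about this linear operator.

\begin{description}
\item[(A)] \emph{Maximum principle} \cite[Chapter 2]{Fr}. Let $q$, $c$ and $z$ be bounded on
$\R^N\times[s,T]$, with $z$ continuous, and of class $C^{2,1}$ for $t>s$. If $L_qz\le cz$ and
$z(s)\le0$, then $z\le0$. ``Comparison'' will mean this statement applied to a difference.

\item[(B)] \emph{Interior estimate.} For each $K$ there is $H=H(N,K)$ with the following property.
If $z\in C^{2,1}$ and $|z|,|q|,|L_qz|\le K$ on $\R^N\times(t-\tau,t]$, where $0<\tau\le1$, then
$\|\nabla z(t)\|\le H\tau^{-1/2}$. If these bounds hold on $\R^{N+1}$, then also $[z]_{1/2}\le H$,
where $[\,\cdot\,]_{1/2}$ is the H\"older seminorm of exponent $1/2$ in $(x,t)$. This is the interior
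$W^{2,1}_r$ estimate for $r>N+2$, with Sobolev embedding and scaling \cite[Chapters II, IV]{LSU}.

\item[(C)] \emph{Schauder theory} \cite[Chapter 8]{Kr}. Let $\Lambda>0$, and let $q$ and $f$ be
bounded and uniformly H\"older continuous on $\R^{N+1}$. Then $L_qz+\Lambda z=f$ has exactly one
bounded classical solution on $\R^{N+1}$, and $f_{\inf}\le\Lambda z\le f_{\sup}$. The functions
$z,\nabla z,D^2z,z_t$ are bounded in a H\"older norm in terms of $N$, $\Lambda$ and the H\"older
norms and exponent of $q$ and $f$.
\end{description}

For constants $A\in\R$ and $B>0$, every positive solution of $y'=y(A-By)$ tends monotonically to
$\max\{A,0\}/B$. Suppose that $q$ and $u$ are bounded on $\R^{N+1}$ and that $u$ is strictly
positive. Comparing $u$ with such a solution from time $s$ on, and letting $s\to-\infty$, gives
\begin{equation}\label{logistic}
L_qu\le u(A-Bu)\ \Longrightarrow\ Bu_{\sup}\le A,\qquad
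L_qu\ge u(A-Bu)\ \Longrightarrow\ Bu_{\inf}\ge A.
\end{equation}

Next we write \eqref{P} as one equation. Let $\Gamma_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/4s}$ and
$G=\lambda\int_0^\infty e^{-\lambda s}\Gamma_s\,ds$. Then $G$ is a probability density, and the
second equation of \eqref{P} says that $v=\frac\mu\lambda G*u$. The first one becomes
\begin{equation}\label{scalar}
L_{q[u]}u=c[u]\,u,\qquad\text{where}\quad
q[\phi]=\frac k\lambda\nabla G*\phi,\quad c[\phi]=a-k\,G*\phi-(b-k)\phi .
\end{equation}
For a unit vector $e$ we have $\int|\partial_e\Gamma_s|=(\pi s)^{-1/2}$, so
$\int|\partial_eG|\le\sqrt\lambda$. Hence
\begin{equation}\label{kernel}
\|G*\phi\|\le\|\phi\|,\qquad \|q[\phi]\|\le\frac{k}{\sqrt\lambda}\|\phi\| .
\end{equation}

\begin{lem}\label{L1}
For all $K,\ep>0$ there is $C_*=C_*(K,\ep,N,\lambda)>0$ with the following property. If $u$ is
continuous on $\R^N\times[t-1,t]$, of class $C^{2,1}$ after time $t-1$, and satisfies there
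\begin{equation}\label{hyp}
0<u\le K,\qquad |q|\le K,\qquad |L_qu|\le Ku,
\end{equation}
then $G*u(t)\le\ep+C_*u(t)$ on $\R^N$.
\end{lem}

\begin{proof}
With $\xi=\nabla\ln u$, we have
\[
(\partial_t-\Delta)u^r=ru^r\Big(\frac{L_qu}{u}-q\cdot\xi+(1-r)|\xi|^2\Big).
\]
Put $\omega=2K+K^2/2$. Completing the square for $r=2$ and for $r=1/2$ gives
\[
(\partial_t-\Delta)u^2\le\omega u^2,\qquad (\partial_t-\Delta)\sqrt u\ge-\omega\sqrt u .
\]
Let $\Gamma=\Gamma_1$ and $f=\sqrt{u(t-1)}\le K^{1/2}$. By comparison,
\begin{equation}\label{heat}
u(t)^2\le e^\omega\,\Gamma*f^4\le e^\omega K^{3/2}\,\Gamma*f,\qquad
\Gamma*f\le e^\omega\sqrt{u(t)} .
\end{equation}
For $\ell>0$ let $\eta(\ell)=\int(G*\Gamma-\ell\,\Gamma)_+\,dx$, so that
$G*\Gamma*f\le\ell\,\Gamma*f+K^{1/2}\eta(\ell)$. By Jensen's inequality and \eqref{heat},
\[
(G*u(t))^2\le G*\big(u(t)^2\big)\le e^\omega K^{3/2}\,G*\Gamma*f
\le e^{2\omega}K^{3/2}\ell\sqrt{u(t)}+e^\omega K^2\eta(\ell).
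\]
Since $\Gamma>0$, dominated convergence gives $\eta(\ell)\to0$ as $\ell\to\infty$. Fix $\ell$ so that
the last term is at most $\ep^2/2$, and define $\sigma>0$ by
$e^{2\omega}K^{3/2}\ell\sqrt\sigma=\ep^2/2$. Then $G*u(t)\le\ep$ at points where $u(t)\le\sigma$. At
all other points $G*u(t)\le K\le(K/\sigma)u(t)$. Take $C_*=K/\sigma$.
\end{proof}

We now fix the constants for the rest of the paper. Let $\chi_1\in(0,b_{\inf}/\mu)$ be arbitrary, and
let $0\le\chi\le\chi_1$. By \eqref{kernel} there is $K\ge1$, independent of $\chi\in[0,\chi_1]$, such
that
\begin{equation}\label{K}
2M\le K,\qquad\text{and}\qquad |q[\phi]|,\ |c[\phi]|\le K\quad\text{whenever } 0\le\phi\le2M .
\end{equation}
Take $C_*$ from Lemma \ref{L1} for this $K$ and $\ep=a_{\inf}/(2b_{\sup})$. Define
\[
c_-(r)=\frac{a_{\inf}}2-b_{\sup}(1+C_*)r,\qquad c_+(r)=a_{\sup}-\beta r,\qquad
m=\frac{\ep}{1+C_*}.
\]
Then $c_-\le c_+$ on $[0,\infty)$, $c_-(m)=c_+(M)=0$, and $0<m<M$. The number $m$ is independent of
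$\chi\in[0,\chi_1]$. For every bounded $\phi\ge0$ we have
\[
a_{\inf}-b_{\sup}(G*\phi+\phi)\le c[\phi]\le c_+(\phi).
\]
Lemma \ref{L1} therefore gives
\begin{equation}\label{lower}
c[u]\ge c_-(u)\ \text{ at time $t$, whenever \eqref{hyp} holds on $\R^N\times[t-1,t]$ for some $q$.}
\end{equation}

\begin{lem}\label{L2}
\begin{description}
\item[(i)] For each $R\ge1$ there are $T,\delta>0$, independent of $t_0$ and of
$\chi\in[0,\chi_1]$, such that every solution on $[t_0,\infty)$ with $1/R\le u(t_0)\le R$ satisfies
\[
\delta\le u\le\max\{R,M\}\quad\text{for } t\ge t_0,\qquad
m/2\le u\le2M\quad\text{for } t\ge t_0+T .
\]
\item[(ii)] Every strictly positive entire solution satisfies $m\le u\le M$ and $|\nabla u|\le H_1$,
where $H_1=H(N,K^2)$.
\end{description}
\end{lem}

\begin{proof}
(i) Comparison with $y'=yc_+(y)$ gives
\begin{equation}\label{upper}
u(t)\le\max\{R,M\},\qquad u(t)\le\frac{M}{1-e^{-a_{\sup}(t-t_0)}}\qquad(t>t_0).
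\end{equation}
By the first bound, $c[u]\ge-\omega_1$ with $\omega_1=b_{\sup}\max\{R,K\}$, so
$u(t)\ge R^{-1}e^{-\omega_1(t-t_0)}$. Let $T_1=1+(\ln2)/a_{\sup}$. For $t\ge t_0+T_1$, the second bound
gives $u\le2M$ on $[t-1,t]$, so $L_{q[u]}u\ge uc_-(u)$ by \eqref{K} and \eqref{lower}. From time
$t_0+T_1$ on, $u$ thus lies above the solution of $y'=yc_-(y)$ that starts at
$R^{-1}e^{-\omega_1T_1}$. This solution tends monotonically to $m$, and (i) follows.

(ii) The second bound in \eqref{upper} does not involve $R$, so letting $t_0\to-\infty$ gives
$u\le M$. Then \eqref{lower} applies at all times, and \eqref{logistic} gives $u\ge m$. The gradient
bound follows from \eqref{K} and (B).
\end{proof}

\section{Existence of strictly positive entire solutions}

We solve \eqref{scalar} with the growth rate truncated from below by $c_-$, and then use
\eqref{lower} to see that the truncation has no effect.

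\begin{proof}[Proof of Theorem \ref{T1}]
For a uniformly H\"older continuous function $\phi:\R^{N+1}\to[m,M]$, put
\[
\tilde c[\phi]=\max\{c[\phi],\,c_-(\phi)\}.
\]
Then $c_-(\phi)\le\tilde c[\phi]\le c_+(\phi)$. Since $c_-(\phi)\le0$, we also have
\begin{equation}\label{same}
|\tilde c[\phi]|\le|c[\phi]|\le K .
\end{equation}
Choose $\Lambda>0$ so that both functions $r\mapsto(\Lambda+c_\pm(r))r$ are nondecreasing on $[m,M]$.
Because $c_-(m)=c_+(M)=0$,
\[
\Lambda m\le F[\phi]:=(\Lambda+\tilde c[\phi])\phi\le\Lambda M .
\]
The functions $q[\phi]$ and $F[\phi]$ are uniformly H\"older continuous, as $G$ and $\nabla G$ are
integrable. By (C), the linear equation
\begin{equation}\label{linear}
L_{q[\phi]}z+\Lambda z=F[\phi]\qquad\text{on }\R^{N+1}
\end{equation}
has a unique bounded solution $z=\Phi(\phi)$, and $m\le z\le M$. Since $|q[\phi]|\le K$ and
$|L_{q[\phi]}z|\le\Lambda M$, (B) gives $[z]_{1/2}\le H_2$ with $H_2$ independent of $\phi$.

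Let $\mathcal E$ be the set of functions $\phi:\R^{N+1}\to[m,M]$ with $[\phi]_{1/2}\le H_2$ that are
invariant under all translations preserving $a$ and $b$. It is nonempty and convex, and by the
Arzel\`a-Ascoli theorem it is compact for locally uniform convergence. By uniqueness in
\eqref{linear}, $\Phi$ commutes with these translations. Hence $\Phi(\mathcal E)\subset\mathcal E$.

To see that $\Phi$ is continuous, let $\phi_n\to\phi$ in $\mathcal E$. Then $q[\phi_n]$ and
$F[\phi_n]$ are bounded in a H\"older norm, and they tend pointwise to $q[\phi]$ and $F[\phi]$ by
dominated convergence. By (C), the sequence $\Phi(\phi_n)$ is precompact in $C^{2,1}_{\rm loc}$. Each
of its limit points is a bounded solution of \eqref{linear}, and so equals $\Phi(\phi)$.

The Schauder-Tychonoff theorem now gives a fixed point $u\in\mathcal E$, which solves
$L_{q[u]}u=\tilde c[u]u$. By \eqref{K} and \eqref{same}, $u$ satisfies \eqref{hyp} at all times, with
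the same constant $K$ that was used to define $c_-$. Thus \eqref{lower} yields $c[u]\ge c_-(u)$, that
is, $\tilde c[u]=c[u]$. So $(u,\frac\mu\lambda G*u)$ is a strictly positive entire solution of
\eqref{P}, and it has the invariance claimed in (iii).

It remains to prove (i) and (ii). Let $u$ be any strictly positive entire solution. By Lemma
\ref{L2}, $u\le M$. Since $u_{\inf}\le G*u\le u_{\sup}$,
\[
a_{\inf}-ku_{\sup}-\beta'u\le c[u]\le a_{\sup}-ku_{\inf}-\beta u ,
\]
and \eqref{logistic} gives
\begin{equation}\label{two}
\beta'u_{\inf}+ku_{\sup}\ge a_{\inf},\qquad ku_{\inf}+\beta u_{\sup}\le a_{\sup}.
\end{equation}
The first inequality implies $b_{\sup}u_{\sup}\ge a_{\inf}$, which completes (i). Eliminating
$u_{\sup}$, respectively $u_{\inf}$, from \eqref{two} gives
\[
(\beta\beta'-k^2)u_{\inf}\ge\beta a_{\inf}-ka_{\sup},\qquad
(\beta\beta'-k^2)u_{\sup}\le\beta'a_{\sup}-ka_{\inf}.
\]
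Under the hypothesis of (ii) we have $\beta'\ge\beta>k$, and \eqref{rect} follows.
\end{proof}

\section{Uniqueness and stability of strictly positive entire solutions}

Suppose that $L_qu=cu$ and $L_{\bar q}p=\bar cp$, with $p>0$. Put
\[
W=\frac up-1,\qquad \mathcal L=L_{q-2\nabla\ln p}.
\]
The product rule gives $L_qu=p\,\mathcal LW+\frac up L_qp$, and
$L_qp=\bar cp+(q-\bar q)\cdot\nabla p$. Hence
\begin{equation}\label{ratio}
\mathcal LW=\frac up\Big(c-\bar c-(q-\bar q)\cdot\nabla\ln p\Big).
\end{equation}
Keeping the factor $u/p$ as a coefficient allows us to treat $W$ as the solution of a linear
equation, whether or not $W$ is small.

\begin{lem}\label{L3}
Let $p$ be a strictly positive entire solution with $\theta=\theta(p)<1$, and let
$\alpha=(1-\theta)\beta m/4$. If $u$ is a solution with $m/2\le u\le2M$ for $t\ge s$, then
\[
\|W(t)\|\le e^{-\alpha(t-s)}\|W(s)\|\le\frac{2M}m\,e^{-\alpha(t-s)}\qquad\text{for } t\ge s .
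\]
\end{lem}

\begin{proof}
By Lemma \ref{L2}(ii), $|W|\le2M/m$ and the drift of $\mathcal L$ is bounded. Let
$\gamma=(b-k)u\ge\beta m/2$. Since $u-p=pW$, equations \eqref{scalar} and \eqref{ratio} give
\[
\mathcal LW+\gamma W=-\frac up\Big(k\,G*(pW)+q[pW]\cdot\nabla\ln p\Big).
\]
By \eqref{kernel} and \eqref{theta}, the absolute value of the right side is at most
$\theta\beta u\|W(t)\|\le\theta\gamma\|W(t)\|$.

Fix $t_1>s$. Let $Z=e^{\alpha(t-s)}W$, and let $S$ be the supremum of $|Z|$ over
$\R^N\times[s,t_1]$. The choice of $\alpha$ gives $\gamma-\alpha\ge\frac{1+\theta}2\gamma$. On this
strip, therefore,
\[
|\mathcal LZ+(\gamma-\alpha)Z|\le\theta\gamma S\le(\gamma-\alpha)\rho S,\qquad
\rho:=\frac{2\theta}{1+\theta}<1 .
\]
Comparing $\pm Z$ with the constant $\max\{\|W(s)\|,\rho S\}$, we obtain
$S\le\max\{\|W(s)\|,\rho S\}$. As $S$ is finite and $\rho<1$, it follows that $S\le\|W(s)\|$.
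\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose first that some strictly positive entire solution $p$ has $\theta(p)<1$. If $u$ is another
one, then Lemma \ref{L3} applies for every $s$, by Lemma \ref{L2}(ii). Letting $s\to-\infty$ gives
$u=p$.

Now let $u=u_\chi(\cdot\,;t_0,u_0)$ with $1/R\le u_0\le R$, and take $T$ from Lemma \ref{L2}(i).
Lemma \ref{L3}, with $s=t_0+T$, gives
\[
\|u(t_0+t)-p(t_0+t)\|\le\frac{2M^2}{m}\,e^{-\alpha(t-T)}\qquad\text{for } t\ge T .
\]
For $0\le t\le T$ the left side is at most $\max\{R,M\}$. This proves the first estimate in
\eqref{decay}, with $\alpha_\chi=\alpha$ and with $C$ independent of $t_0$. The second follows from
$v=\frac\mu\lambda G*u$ and \eqref{kernel}.

It remains to find $p$ with $\theta(p)<1$. Take $\chi_1=b_{\inf}/(2\mu)$, so that
$k/\beta\le\chi/\chi_1$ for $0\le\chi\le\chi_1$. By Lemma \ref{L2}(ii), the solution given by
Theorem \ref{T1} satisfies
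\[
\theta(p)\le\frac{\chi}{\chi_1}\cdot\frac Km\Big(1+\frac{H_1}{m\sqrt\lambda}\Big).
\]
Since $K$, $m$ and $H_1$ do not depend on $\chi$, the right side is less than $1$ for all $\chi$ below
some $\chi_0\in(0,\chi_1]$.

In the two special cases there is a strictly positive entire solution $p$ that does not depend on
$x$. It is given by Theorem \ref{T1}(iii) if $a$ and $b$ do not depend on $x$, and it is $p=a/b$ if
this quotient is constant. Then $\theta(p)=k/\beta$, which is less than $1$ exactly when
$\chi<b_{\inf}/(2\mu)$. The chemotactic term vanishes for such a $p$, so $p$ also solves the
Fisher-KPP equation. Uniqueness for $\chi=0$ gives $p=u_0^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $u$ solve \eqref{P}, and let $p>0$ solve the Fisher-KPP equation. We apply \eqref{ratio} with
$\bar q=0$ and $\bar c=a-bp$. Here $c[u]-\bar c=-bpW+k(u-G*u)$, and $|u-G*u|\le\|u(t)\|$ because
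$u\ge0$. Thus
\begin{equation}\label{forced}
|\mathcal LW+buW|\le k\,\frac up\,\|u(t)\|\Big(1+\frac{\|\nabla\ln p(t)\|}{\sqrt\lambda}\Big).
\end{equation}

If $u=u^+$ and $p=u_0^+$, the right side is at most $buD$, where
\[
D=\frac{kM}{b_{\inf}\,p_{\inf}}\Big(1+\sup_{t\in\R}\frac{\|\nabla\ln p(t)\|}{\sqrt\lambda}\Big).
\]
By Lemma \ref{L2}(ii) and comparison, $\|W(t)\|\le D+\frac Mm e^{-b_{\inf}m(t-s)}$ for $s\le t$.
Letting $s\to-\infty$ gives $|u-p|\le p_{\sup}D$, which is \eqref{pert1}.

Now let $u$ and $p$ both start from $u_0$ at time $t_0$, where $1/R\le u_0\le R$. By Lemma
\ref{L2}(i) they take values in $[\delta,\max\{R,K\}]$. By (B), the right side of \eqref{forced} is
then at most $C\chi\,(1+(t-t_0)^{-1/2})$, with $C$ independent of $t_0$ and of $\chi\le\chi_1$. For
$t_0<s<t$ the drift of $\mathcal L$ is bounded on $\R^N\times[s,t]$, and comparison gives
\[
\|W(t)\|\le\|W(s)\|+C\chi\int_s^te^{-b_{\inf}\delta(t-r)}\big(1+(r-t_0)^{-1/2}\big)\,dr
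\le\|W(s)\|+C\chi\Big(2+\frac{2}{b_{\inf}\delta}\Big).
\]
Since $\|W(s)\|\to0$ as $s\downarrow t_0$, and $|u-p|\le\max\{R,K\}\,|W|$, we obtain \eqref{pert2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} M. Alfaro, H. Berestycki and G. Raoul, The effect of climate shift on a species
submitted to dispersion, evolution, growth, and nonlocal competition, \emph{SIAM J. Math. Anal.}
{\bf 49} (2017), 562--596.

\bibitem{BHR} E. Bouin, C. Henderson and L. Ryzhik, The Bramson delay in the non-local Fisher-KPP
equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 37} (2020), 51--77;
arXiv:1710.03628.

\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall,
1964.

\bibitem{Ha} A. Halanay, \emph{Differential Equations: Stability, Oscillations, Time Lags}, Academic
Press, 1966.

\bibitem{HH} F. Hamel and C. Henderson, Propagation in a Fisher-KPP equation with non-local
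advection, \emph{J. Funct. Anal.} {\bf 278} (2020), 108426; arXiv:1709.00923.

\bibitem{HSZ} Z. Hassan, W. Shen and Y. P. Zhang, The spreading of global solutions of chemotaxis
systems with logistic source and consumption on $\R^N$, arXiv:2405.19428.

\bibitem{Issa} T. B. Issa, Uniqueness and nonlinear stability of positive entire solutions in
parabolic-parabolic chemotaxis models with logistic source on bounded heterogeneous environments,
arXiv:2401.09311.

\bibitem{IS} T. B. Issa and W. Shen, Dynamics in chemotaxis models of parabolic-elliptic type on
bounded domain with time and space dependent logistic sources, \emph{SIAM J. Appl. Dyn. Syst.}
{\bf 16} (2017), 926--973.

\bibitem{KS} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an
instability, \emph{J. Theoret. Biol.} {\bf 26} (1970), 399--415.

\bibitem{Kr} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces},
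Amer. Math. Soc., 1996.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and
Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{SS0} R. B. Salako and W. Shen, Global existence and asymptotic behavior of classical
solutions to a parabolic-elliptic chemotaxis system with logistic source on $\R^N$,
\emph{J. Differential Equations} {\bf 262} (2017), 5635--5690.

\bibitem{SS1} R. B. Salako and W. Shen, Parabolic-elliptic chemotaxis model with space-time
dependent logistic sources on $\R^N$. I. Persistence and asymptotic spreading, \emph{Math. Models
Methods Appl. Sci.} {\bf 28} (2018), 2237--2273; arXiv:1709.05785.

\bibitem{SS2} R. B. Salako and W. Shen, Parabolic-elliptic chemotaxis model with space-time
dependent logistic sources on $\R^N$. II. Existence, uniqueness, and stability of strictly positive
entire solutions, \emph{J. Math. Anal. Appl.} {\bf 464} (2018), 883--910; arXiv:1801.05310.

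\bibitem{SSX} R. B. Salako, W. Shen and S. Xue, Can chemotaxis speed up or slow down the spatial
spreading in parabolic-elliptic Keller-Segel systems with logistic source?, arXiv:1901.00045.

\bibitem{TW} J. I. Tello and M. Winkler, A chemotaxis system with logistic source, \emph{Comm.
Partial Differential Equations} {\bf 32} (2007), 849--877.

\bibitem{Vo} H.-H. Vo, Time-periodic chemotaxis in shifting environments: propagation and planar
forced waves in $\R^N$, arXiv:2610.36627.

\end{thebibliography}

\end{document}
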